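\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cb}{\mathbb{C}_b[0,\infty)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pd}{\mathfrak{P}_d}
\newcommand{\Gb}{\bar{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Invariant states of randomized load balancing networks:\\
short proofs of existence, uniqueness and tail decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
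\maketitle

\begin{abstract}
A large network of first-come first-serve queues with general service times,
in which each job joins the shortest of $d$ sampled queues, is approximated by
a system of measure-valued equations known as the hydrodynamic equations.
Agarwal and Ramanan characterized the invariant states of these equations.
They also showed that the invariant fraction $s_\ell$ of queues with at least
$\ell$ jobs decays doubly exponentially when the service distribution has tail
$O(x^{-\beta})$ for some $\beta>d/(d-1)$. This article gives short,
self-contained proofs of both results. The decay is deduced from the single
inequality $s_\ell\le Cs_{\ell-1}^{d(1-1/\beta)}$, which follows from flow
balance and a monotonicity property of the invariant age densities. The same
two facts give uniqueness of the physical invariant state for every $d$ and
every subcritical arrival rate, which those authors had obtained for $d=2$.
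\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

In the $SQ(d)$ model, $N$ servers work in parallel, each serving its own queue
in order of arrival. Jobs arrive at total rate $\lambda N$ and have independent
service times with a common distribution function $G$ of mean one. Each job
samples $d$ queues at random and joins a shortest one among them. A basic
quantity is the equilibrium fraction $s_\ell$ of queues that hold at least
$\ell$ jobs, in the limit $N\to\infty$. For Poisson arrivals, exponential
service and $\lambda<1$, Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and
Mitzenmacher \cite{Mit} found the relation $s_\ell=\lambda s_{\ell-1}^d$, which
gives doubly exponential decay as soon as $d\ge2$.

No such closed relation is available for general $G$. Bramson, Lu and Prabhakar
\cite{BLP13} studied service distributions with a power-law tail of index
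$\beta$, under an asymptotic independence hypothesis that they verified in
\cite{BLP12} for decreasing hazard rates. They showed that the decay is doubly
exponential for $\beta>d/(d-1)$ and polynomial for $1<\beta<d/(d-1)$. Aghajani
and Ramanan \cite{AghRam} described the limiting dynamics by the hydrodynamic
equations, which track the ages of the jobs in service. The invariant states of
these equations were then analyzed by Agarwal and Ramanan \cite{AR}, who have
two main results. The first \cite[Theorem 3.3]{AR} concerns existence and a
recursive characterization. The second \cite[Theorem 3.7]{AR} is doubly
exponential decay whenever $1-G(x)=O(x^{-\beta})$ for some $\beta>d/(d-1)$.

The tail estimate is the longest part of \cite{AR}. There the recursion is
unrolled through all lower levels, and the resulting integrals are estimated in
several cases, with integer $\beta$ treated separately. This bounds $s_\ell$ by
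a product of powers of earlier terms, times a factor that grows exponentially
in $\ell$. A preliminary decay rate is therefore needed, followed by an analysis
of the characteristic roots of an inhomogeneous linear recursion. The argument
of \cite{BLP13} also passes through a product bound with a growing prefactor.

We show that none of these steps is needed. In equilibrium, services are
completed at queues of length at least $\ell$ at rate $\lambda s_{\ell-1}^d$. A
queue cannot shrink during a service, so the flow of such queues through any
given age $x$ is no larger than this rate. That flow is the age density at $x$,
which is also at most $\lambda(1-G(x))$. Hence
\begin{equation}\label{eq-key}
 s_\ell\le\lambda\int_0^\infty\min\{s_{\ell-1}^d,\,1-G(x)\}\,dx .
\end{equation}
The right-hand side is $O(s_{\ell-1}^{d(1-1/\beta)})$, and the exponent exceeds
one exactly when $\beta>d/(d-1)$. The rigorous version of this argument, in
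Section \ref{sec-onestep}, takes a few lines.

The characterization also becomes shorter. Sending time to infinity in the
transport equation gives a formula for the age densities, from which their
existence and monotonicity are read off at once (compare
\cite[Section 5.2 and Appendix B]{AR}). Each level of the recursion is then
solved by noting that the service completion rate is strictly increasing in the
unknown $s_\ell$. This proves uniqueness for all $d$, and replaces the
derivative estimates used for $d=2$ in \cite[Appendix C]{AR}.

Several ingredients come from earlier work, although we prove everything that
we use. The recursion, the flow identity and the monotonicity of the normalized
densities all appear in \cite[Theorem 3.3 and Lemma 5.4]{AR}. The flow identity
is an instance of the classical level-crossing principle. Level-by-level
recursions for a single queue with length-dependent arrival rates were developed
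by Kerner \cite{Ker}; see also Oz, Adan and Haviv \cite{OAH}. Iterating a
superlinear one-step bound is familiar from balanced allocations \cite{ABKU}.
What is new, as far as we know, is the inequality \eqref{eq-key}, the comparison
that gives uniqueness, and the use of weighted moments in
Section \ref{sec-sharp}.

\subsection{Organization of the Paper and Common Notation}

Section \ref{sec-hydro} recalls the hydrodynamic equations, and
Section \ref{sec-main} contains the statements. The characterization is proved
in Section \ref{sec-char} and the tail bounds in Section \ref{sec-decay}.

We write $\N=\{1,2,\dots\}$ and $\la f,\mu\ra=\int f\,d\mu$. The constant
function one is $\one$, the unit mass at the origin is $\delta_0$, and $\Cb$ is
the space of bounded continuous functions on $[0,\infty)$. All statement
numbers from \cite{AR}, and all comparisons with that work, refer to its arXiv
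version.

\section{Hydrodynamic Equations}\label{sec-hydro}

The following assumption is in force throughout.

\begin{assumption}\label{ass-G}
The service distribution $G$ has a density $g$ and mean one.
\end{assumption}

Let $\Gb=1-G$ and $L=\sup\{x:\Gb(x)>0\}$, and let $h=g/\Gb$ on $[0,L)$. Then
$\Gb(0)=1$ and $\int_0^Lg\,dx=\int_0^L\Gb\,dx=1$. Functions on $[0,L)$ are
extended by zero to $[L,\infty)$. For measurable $f$ and $t\ge0$, put
\[
 \Phi_tf(x)=f(x+t)\,\frac{\Gb(x+t)}{\Gb(x)},\qquad x\in[0,L),
\]
so that $\Phi_u\Phi_t=\Phi_{u+t}$. For $d\in\N$, let
$\Pd(x,y)=\sum_{m=0}^{d-1}x^my^{d-1-m}$, with $\mathfrak P_1\equiv1$. This
polynomial is nondecreasing in each variable on $[0,\infty)^2$, and
\[
 (x-y)\Pd(x,y)=x^d-y^d,\qquad
 x^{d-1}\le\Pd(x,y)\le dx^{d-1}\quad(0\le y\le x).
\]

The state space $\Sp$ consists of the sequences $\nu=(\nu_\ell)_{\ell\in\N}$ of
sub-probability measures on $[0,L)$ with $\nu_{\ell+1}\le\nu_\ell$ for all
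$\ell$. Here $\nu_\ell(A)$ represents the fraction of queues that have at least
$\ell$ jobs and whose job in service has age in $A$. The next definition is
that of \cite{AghRam} and \cite[Section 2]{AR}.

\begin{definition}[\textbf{Hydrodynamic Equations}]
A continuous path $(\nu(t))_{t\ge0}$ in $\Sp$ solves the hydrodynamic equations
with arrival rate $\lambda$ if, for all $t\ge0$, $\ell\in\N$ and $f\in\Cb$, the
quantity $D_\ell(t)=\int_0^t\la h,\nu_\ell(u)\ra\,du$ is finite and
\begin{align}
 \la\one,\nu_\ell(t)\ra&=\la\one,\nu_\ell(0)\ra+D_{\ell+1}(t)-D_\ell(t)
   +\int_0^t\la\one,\eta_\ell(u)\ra\,du,\label{eq-mass}\\
 \la f,\nu_\ell(t)\ra&=\la\Phi_tf,\nu_\ell(0)\ra
   +\int_0^t\Phi_{t-u}f(0)\,dD_{\ell+1}(u)
   +\int_0^t\la\Phi_{t-u}f,\eta_\ell(u)\ra\,du.\label{eq-transport}
\end{align}
The nonnegative measures $\eta_\ell$ are given at each time by
\begin{equation}\label{eq-eta}
 \eta_1=\lambda\bigl(1-\la\one,\nu_1\ra^d\bigr)\delta_0,\qquad
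 \eta_\ell=\lambda\Pd\bigl(\la\one,\nu_{\ell-1}\ra,\la\one,\nu_\ell\ra\bigr)
 (\nu_{\ell-1}-\nu_\ell),\quad\ell\ge2.
\end{equation}
\end{definition}

Uniqueness of solutions to these equations is a standing assumption in
\cite{AR}. We will not need it.

\section{Main Results}\label{sec-main}

\begin{definition}[\textbf{Invariant State}]
A state $\nu\in\Sp$ is \emph{invariant} if the constant path at $\nu$ solves
the hydrodynamic equations. An invariant state is \emph{physical} if
$\la\one,\nu_\ell\ra\to0$ as $\ell\to\infty$.
\end{definition}

Consider the following system for nonnegative measurable functions
$(r_\ell)_{\ell\in\N}$ on $[0,L)$:
\begin{equation}\label{eq-r}
 r_1\equiv\lambda,\qquad
 r_\ell(x)=\lambda s_\ell^d\,e^{-a_\ell x}
   +a_\ell\int_0^xe^{-a_\ell(x-u)}r_{\ell-1}(u)\,du,\quad\ell\ge2,
\end{equation}
where
\begin{equation}\label{eq-s}
 s_\ell=\int_0^Lr_\ell(x)\Gb(x)\,dx<\infty,\qquad s_0=1,\qquad
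 a_\ell=\lambda\Pd(s_{\ell-1},s_\ell).
\end{equation}
Our first theorem is proved in Section \ref{sec-char}.

\begin{theorem}\label{th-char}
Suppose Assumption \ref{ass-G} holds, and let $\lambda\in(0,1]$ and $d\in\N$.
\begin{enumerate}
\item[(i)] The system \eqref{eq-r}--\eqref{eq-s} has exactly one solution. Each
$r_\ell$ is continuously differentiable and nondecreasing on $[0,L)$, and
satisfies $0<r_{\ell+1}\le r_\ell\le\lambda$ and
\begin{equation}\label{eq-flow}
 \int_0^Lr_\ell(x)g(x)\,dx=\lambda s_{\ell-1}^d .
\end{equation}
\item[(ii)] The measures $\nu^*_\ell(dx)=r_\ell(x)\Gb(x)\,dx$ form an invariant
state $\nu^*$. It is the only invariant state with $\la\one,\nu_1\ra=\lambda$.
\item[(iii)] If $\lambda<1$, then $\nu^*$ is the unique physical invariant
state. If $\lambda=1$, then $s_\ell=1$ for all $\ell$ and no invariant state is
physical.
\end{enumerate}
\end{theorem}

\begin{remark}
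For $\lambda<1$, this contains \cite[Theorem 3.3]{AR}, and extends the
uniqueness result \cite[Proposition 4.2]{AR} from $d=2$ to all $d$. The former
is stated for $\lambda=1$ as well. Part (iii) shows that its existence claim is
false at that endpoint with the above definition of a physical state. It is
true there if ``physical'' is read as $\la\one,\nu_1\ra=\lambda$, a condition
treated as equivalent in \cite{AR}, and part (ii) covers that reading.
\end{remark}

The tail estimate requires one more hypothesis.

\begin{assumption}\label{ass-tail}
We have $d\ge2$, and there are $\beta>d/(d-1)$ and $x_0,C_0\in(0,\infty)$ such
that $\Gb(x)\le C_0x^{-\beta}$ for all $x\ge x_0$.
\end{assumption}

The next theorem is \cite[Theorem 3.7]{AR}, with an explicit constant. Its
proof is in Section \ref{sec-onestep}.

\begin{theorem}\label{th-decay}
Suppose Assumptions \ref{ass-G} and \ref{ass-tail} hold and $\lambda\in(0,1)$.
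Then the masses $s_\ell=\la\one,\nu_\ell^*\ra$ of the physical invariant state
satisfy
\begin{equation}\label{eq-decay}
 \liminf_{\ell\to\infty}\frac1\ell\log_d\log\frac1{s_\ell}\ge n_d,
\end{equation}
where $n_d=\log_d\kappa>0$ and $\kappa=d(1-1/\beta)$.
\end{theorem}

The statement in \cite{AR} asks only for some $n_d=n_d(\beta)>0$, but the proof
given there leads to a different value. So that nothing is lost, we recover that
value in Section \ref{sec-sharp}. Put $k=\lfloor\beta\rfloor$ and
$\theta_i=\min\{1,\beta-i\}$ for $1\le i\le k$. Since
$\sum_i\theta_i=\beta-1>1/(d-1)$, there is a unique $\gamma>1$ such that
\begin{equation}\label{eq-gamma}
 (d-1)\sum_{i=1}^k\theta_i\gamma^{-i}=1 .
\end{equation}

\begin{proposition}\label{prop-sharp}
Under the hypotheses of Theorem \ref{th-decay}, the bound \eqref{eq-decay} also
holds with $n_d=\log_d\gamma$.
\end{proposition}

This is the constant of \cite[Section 6.1]{AR} when $\beta$ is not an integer,
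and it is slightly better when $\beta$ is an integer. It is also the exact rate
found for power-law tails in \cite[Theorem 1.1]{BLP13}.

\section{Proof of Theorem \ref{th-char}}\label{sec-char}

\subsection{Characterization of invariant states}

Given $\nu\in\Sp$, write $s_0=1$, $s_\ell=\la\one,\nu_\ell\ra$,
$a_\ell=\lambda\Pd(s_{\ell-1},s_\ell)$ and $c_\ell=\la h,\nu_\ell\ra$, and
define $\eta_\ell$ by \eqref{eq-eta}. Note that $c_\ell\le c_1$ and
$\la\one,\eta_\ell\ra=\lambda(s_{\ell-1}^d-s_\ell^d)$ for all $\ell\in\N$.

\begin{lemma}\label{lem-inv}
A state $\nu\in\Sp$ is invariant if and only if $c_1<\infty$ and, for every
$\ell\in\N$,
\begin{gather}
 c_\ell-c_{\ell+1}=\lambda(s_{\ell-1}^d-s_\ell^d),\label{eq-bal}\\
 \nu_\ell(dx)=r_\ell(x)\Gb(x)\,dx,\quad\text{where}\quad
 r_\ell(x)=c_{\ell+1}+\int_{[0,x]}\frac{\eta_\ell(dy)}{\Gb(y)}.\label{eq-dens}
\end{gather}
\end{lemma}

\begin{proof}
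Along a constant path, $D_\ell(t)=c_\ell t$. Finiteness of the $D_\ell$
therefore means $c_1<\infty$, and \eqref{eq-mass} becomes \eqref{eq-bal}. With
$\xi_\ell=c_{\ell+1}\delta_0+\eta_\ell$, equation \eqref{eq-transport} becomes
\begin{equation}\label{eq-stat}
 \la f,\nu_\ell\ra=\la\Phi_tf,\nu_\ell\ra+\int_0^t\la\Phi_uf,\xi_\ell\ra\,du,
\end{equation}
and it suffices to consider $f\ge0$. For $r_\ell$ as defined in
\eqref{eq-dens} and any measurable $f\ge0$, Tonelli's theorem gives
\begin{equation}\label{eq-ton}
 \int_0^\infty\la\Phi_uf,\xi_\ell\ra\,du
 =\int_{[0,L)}\Bigl(\int_y^Lf\Gb\,dx\Bigr)\frac{\xi_\ell(dy)}{\Gb(y)}
 =\int_0^Lfr_\ell\Gb\,dx .
\end{equation}
Suppose \eqref{eq-stat} holds, and let $t\to\infty$. Since $\Phi_tf\to0$
pointwise and boundedly, \eqref{eq-ton} yields \eqref{eq-dens}. Conversely,
suppose \eqref{eq-dens} holds. Applying \eqref{eq-ton} to $f$ and to $\Phi_tf$,
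and subtracting, gives \eqref{eq-stat}.
\end{proof}

\begin{proposition}\label{prop-nec}
Let $\nu$ be an invariant state that is physical or has $s_1=\lambda$. Then the
functions $r_\ell$ in \eqref{eq-dens} solve \eqref{eq-r}--\eqref{eq-s}.
\end{proposition}

\begin{proof}
By \eqref{eq-dens} and \eqref{eq-bal},
$r_1\equiv c_2+\lambda(1-s_1^d)=c_1$, and hence $s_1=c_1$. Summing
\eqref{eq-bal} now gives
\[
 c_\ell-\lambda s_{\ell-1}^d=s_1-\lambda,\qquad\ell\in\N.
\]
For every $M>0$ we have $c_\ell\le Ms_\ell+\int_{\{h>M\}}h\,d\nu_1$, and $h$ is
$\nu_1$-integrable. So $s_\ell\to0$ implies $c_\ell\to0$, and thus
$s_1=\lambda$. Under either hypothesis, then, $r_1\equiv\lambda$ and
$c_\ell=\lambda s_{\ell-1}^d$. For $\ell\ge2$ we have
$\eta_\ell(dy)=a_\ell(r_{\ell-1}(y)-r_\ell(y))\Gb(y)\,dy$, so \eqref{eq-dens}
reads
\begin{equation}\label{eq-ode}
 r_\ell(x)=\lambda s_\ell^d+a_\ell\int_0^x\bigl(r_{\ell-1}(y)-r_\ell(y)\bigr)dy .
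\end{equation}
By \eqref{eq-dens} the $r_\ell$ are locally bounded on $[0,L)$, so by
\eqref{eq-ode} they are continuous. Variation of constants shows that
\eqref{eq-ode} is equivalent to the formula for $r_\ell$ in \eqref{eq-r}.
\end{proof}

\subsection{Existence and uniqueness at one level}

\begin{lemma}\label{lem-step}
Let $r$ be bounded, continuous and nondecreasing on $[0,L)$. Put
$\sigma=\int_0^Lr\Gb\,dx$, and suppose that $r(0)\ge\lambda\sigma^d>0$. For
$s\ge0$, define $a(s)=\lambda\Pd(\sigma,s)>0$ and
\[
 \rho_s(x)=\lambda s^de^{-a(s)x}+a(s)\int_0^xe^{-a(s)(x-u)}r(u)\,du,
 \qquad F(s)=\int_0^L\rho_s\Gb\,dx .
\]
Then $F$ has exactly one fixed point $s$ in $[0,\infty)$, and it lies in
$(0,\sigma]$. For this $s$, the function $\rho_s$ is continuously
differentiable and nondecreasing, $0<\rho_s\le r$, and
$\int_0^L\rho_sg\,dx=\lambda\sigma^d$.
\end{lemma}

\begin{proof}
Extend $r$ to a function $\tilde r_s$ on $(-\infty,L)$ by giving it the value
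$\lambda s^d$ on $(-\infty,0)$. The substitution $z=a(s)(x-u)$ shows that
\begin{equation}\label{eq-avg}
 \rho_s(x)=\int_0^\infty\tilde r_s\bigl(x-z/a(s)\bigr)e^{-z}\,dz .
\end{equation}
Let $s\in[0,\sigma]$. Then $\tilde r_s$ is nondecreasing, so $\rho_s$ is
nondecreasing and $0\le\rho_s\le r$. Thus the continuous function $F$ maps
$[0,\sigma]$ into itself and has a fixed point there. The fixed point is
positive because $F(0)>0$, and then $\rho_s\ge\lambda s^d>0$.

For any $s\ge0$, the derivative $\rho_s'=a(s)(r-\rho_s)$ is bounded and
continuous. By Fubini's theorem,
\[
 \int_0^L\rho_sg\,dx=\rho_s(0)+\int_0^L\rho_s'\Gb\,dx
 =\lambda s^d+a(s)\bigl(\sigma-F(s)\bigr).
\]
At every fixed point, the right-hand side equals
$\lambda s^d+a(s)(\sigma-s)=\lambda\sigma^d$.

If there were two fixed points, we could choose a pair $s<v$ of them with
$s\le\sigma$. Since $a(v)\ge a(s)$ and $\tilde r_s$ is nondecreasing,
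\[
 \tilde r_v\bigl(x-z/a(v)\bigr)\ge\tilde r_s\bigl(x-z/a(v)\bigr)
 \ge\tilde r_s\bigl(x-z/a(s)\bigr),
\]
and the first inequality is strict for $z>a(v)x$. By \eqref{eq-avg},
$\rho_v>\rho_s$ on $[0,L)$. This is impossible, because both functions have
integral $\lambda\sigma^d$ against $g$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{th-char}]
(i) The function $r_1\equiv\lambda$ satisfies \eqref{eq-flow}, and it meets the
hypotheses of Lemma \ref{lem-step} because $\lambda\ge\lambda^{d+1}$. Suppose
$r=r_{\ell-1}$ meets these hypotheses. The system at level $\ell$ says exactly
that $s_\ell$ is a fixed point of $F$ and $r_\ell=\rho_{s_\ell}$. It therefore
has a unique solution, with the properties listed in the lemma. Since
$r_\ell(0)=\lambda s_\ell^d>0$, the function $r_\ell$ meets the hypotheses in
turn, and (i) follows by induction.

(ii) By (i), $\nu^*\in\Sp$ and $c_\ell=\int_0^Lr_\ell g\,dx=\lambda s_{\ell-1}^d$,
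so \eqref{eq-bal} holds. For $\ell=1$, condition \eqref{eq-dens} is the identity
$\lambda=\lambda s_1^d+\lambda(1-s_1^d)$. For $\ell\ge2$ it is \eqref{eq-ode},
which follows from \eqref{eq-r}. Hence $\nu^*$ is invariant by
Lemma \ref{lem-inv}. By Proposition \ref{prop-nec} and (i), any invariant state
that is physical or has $s_1=\lambda$ equals $\nu^*$.

(iii) It remains to decide when $\nu^*$ is physical. By (i), $r_\ell$ decreases
pointwise to a limit $r_\infty$, and $s_\ell$ decreases to
$s_\infty=\int_0^Lr_\infty\Gb\,dx\le1$. Since $a_\ell\le d$, bounded convergence
in \eqref{eq-ode} gives $r_\infty\equiv\lambda s_\infty^d$. Therefore
$s_\infty=\lambda s_\infty^d\le\lambda s_\infty$, which forces $s_\infty=0$ when
$\lambda<1$. When $\lambda=1$, the functions $r_\ell\equiv1$ solve
\eqref{eq-r}--\eqref{eq-s}, so $s_\ell=1$ for all $\ell$.
\end{proof}

\section{Tail Decay for the Invariant State}\label{sec-decay}

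In this section $\lambda\in(0,1)$, Assumptions \ref{ass-G} and \ref{ass-tail}
hold, and $r_\ell$, $s_\ell$ and $a_\ell$ are those of Theorem \ref{th-char}. In
particular, $0<s_\ell\le\lambda<1$ and $s_\ell\to0$.

\subsection{A one-step inequality}\label{sec-onestep}

\begin{proof}[Proof of Theorem \ref{th-decay}]
Since $r_\ell$ is nondecreasing, \eqref{eq-flow} gives
\[
 r_\ell(x)\Gb(x)=r_\ell(x)\int_x^Lg(y)\,dy\le\int_x^Lr_\ell(y)g(y)\,dy
 \le\lambda s_{\ell-1}^d .
\]
Together with $r_\ell\le\lambda$, this proves \eqref{eq-key}. With
$K=\max\{x_0,C_0^{1/\beta}\}$, we have $\Gb(x)\le(K/x)^\beta$ for all $x>0$.
Splitting the integral in \eqref{eq-key} at $T=Ks_{\ell-1}^{-d/\beta}$, we obtain
\[
 s_\ell\le Ts_{\ell-1}^d+\int_T^\infty(K/x)^\beta\,dx=Cs_{\ell-1}^{\kappa},
 \qquad C=\frac{K\beta}{\beta-1}.
\]
Here $\kappa>1$ because $\beta>d/(d-1)$. The numbers
$u_\ell=C^{1/(\kappa-1)}s_\ell$ thus satisfy $u_\ell\le u_{\ell-1}^\kappa$ and
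tend to zero. Choose $m$ with $u_m\le e^{-1}$. Then
$u_\ell\le\exp(-\kappa^{\ell-m})$ for all $\ell\ge m$, which implies
\eqref{eq-decay}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-sharp}}\label{sec-sharp}

This subsection is needed only for the value of the constant. We derive a
product bound of the kind in \cite[Proposition 3.2]{BLP13} and
\cite[Proposition 6.1]{AR}, but with a prefactor that does not depend on $\ell$.
The starting point, \eqref{eq-point} below, is the step that is iterated
pointwise in \cite[Lemma 6.5]{AR}. We integrate it first, and iterate afterwards.

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
Fix $z\in(1,\gamma)$. By \eqref{eq-gamma}, there is $q\in(0,1)$ such that
\begin{equation}\label{eq-q}
 q^2(d-1)\sum_{i=1}^k\theta_iz^{-i}\ge1 .
\end{equation}
Let $\bar p=q(\beta-1)$. Assumption \ref{ass-tail} implies that
$B=\int_0^L(1+x)^{\bar p}\,\Gb(x)\,dx$ is finite. For $0\le p\le\bar p$, put
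$M_\ell(p)=\int_0^L(1+x)^pr_\ell(x)\Gb(x)\,dx$, so that
$s_\ell=M_\ell(0)\le M_\ell(p)\le B$.

Because $r_{\ell-1}$ is nondecreasing, \eqref{eq-r} gives
\begin{equation}\label{eq-point}
 r_\ell(x)\le s_\ell^d+(1-e^{-a_\ell x})\,r_{\ell-1}(x).
\end{equation}
For $\theta\in[0,1]$ we have
$1-e^{-a_\ell x}\le(a_\ell x)^\theta\le d\,s_{\ell-1}^{(d-1)\theta}(1+x)^\theta$.
Hence, whenever $p+\theta\le\bar p$,
\[
 M_\ell(p)\le Bs_\ell^d+d\,s_{\ell-1}^{(d-1)\theta}M_{\ell-1}(p+\theta).
\]
For all large $\ell$ we have $Bs_\ell^d\le s_\ell/2\le M_\ell(p)/2$, and so
$M_\ell(p)\le2d\,s_{\ell-1}^{(d-1)\theta}M_{\ell-1}(p+\theta)$. Start from $p=0$
and apply this $k$ times, with $\theta=q\theta_1,\dots,q\theta_k$. These
exponents add up to $\bar p$, so for all large $\ell$,
\[
 s_\ell\le(2d)^kB\prod_{i=1}^ks_{\ell-i}^{\,q(d-1)\theta_i}.
\]
Let $R_\ell=\log(1/s_\ell)>0$. Since $R_\ell\to\infty$ and $\theta_1>0$, the
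prefactor can be absorbed: there is $m\ge k$ such that
$R_\ell\ge q^2(d-1)\sum_{i=1}^k\theta_iR_{\ell-i}$ for all $\ell>m$. Put
$c=\min_{1\le\ell\le m}R_\ell z^{-\ell}>0$. By \eqref{eq-q} and induction,
$R_\ell\ge cz^\ell$ for every $\ell$. Thus \eqref{eq-decay} holds with
$n_d=\log_dz$, and we conclude by letting $z\uparrow\gamma$.
\end{proof}

\end{document}
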